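\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}

\begin{document}

\title{Coupled Histories, Quasi-Non-Ergodicity \& Lasting Disagreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchaud and Farmer study an economy in which the probability of a public signal equals the average belief about it. They find that this probability has a beta distribution in the long run, that the long run takes a lifetime to arrive, and that disagreement never ends. We give a short, self-contained proof. It rests on the observation that the gap between two copies of the economy obeys the same learning rule as public opinion. This replaces the spectral analysis of a diffusion with a telescoping sum and gives explicit bounds at every parameter value.
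\end{abstract}

\begin{quote}
We have reached the third degree where we devote our intelligences to anticipating what average opinion expects the average opinion to be. [\citet[Chapter 12]{keynes}].
\end{quote}

\section{Introduction}

The remark by Keynes describes a world in which opinion has nothing to learn about except itself. \citet{BF}, henceforth BF, give this world a precise form. People learn from a binary signal with gain $\lambda$, they are replaced at rate $\delta$, and the signal is drawn with a probability equal to their average belief.

The main result of BF, announced in their abstract and developed in their Sections III and IV, is that the signal is \emph{quasi-non-ergodic} and that disagreement is permanent. More precisely, average opinion has an invariant law, which approaches a symmetric beta distribution with parameter $\alpha=\delta/\lambda^2$. The time needed to reach it is of order $1/\delta$. And individual beliefs stay scattered around the average, with a variance given by an explicit formula. We collect these claims in Theorem \ref{main}.\footnote{The one statement that BF label a theorem is von Neumann's mean ergodic theorem, which they quote without proof as background. We do not need it.}

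The original argument passes through a Fokker-Planck equation and, for the time scale, through the spectrum of a Schr\"odinger operator. Ours stays in discrete time and uses the mean and variance of a coin toss. It is given in full in Appendix A, and it borrows no result from BF or from the theory of diffusions or learning models.

\section{Literature Review}

Average opinion in BF follows a linear learning model of the Bush-Mosteller type. The convergence of such models was studied by \citet{karlin} and, through the theory of distance-diminishing operators, by \citet{norman68}. The same recursion describes the rescaled P\'olya urn, whose Wright-Fisher diffusion limit was obtained by \citet{aletti}.

Beta limits are familiar from population genetics and from the ants of \citet{kirman}. \citet{norman75} proves general limit theorems for stationary laws by extending a method of P.~A.~P. Moran, and Stein's method supplies error bounds \citep{dobler,gan,fulman}. Our proof of the beta limit shares their starting point, that expected changes vanish in a steady state, but needs it only for powers. Recursions for moments are themselves classical; Fulman records one for the Moran model.

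For the time scale, BF rely on \citet{ants}, who diagonalize the limiting diffusion with hypergeometric functions. The closest precursors of our argument are instead the coupling proofs of mixing for discrete-valued time series \citep{neumann,truquet}. From that literature we take the use of common random numbers and the idea of summing over the date of the first mismatch. Alone, these give a time of order $\delta^{-1}\log(1/\delta)$, which is too long. We remove the logarithm by following the square root of the gap. Concave functions of a coupling distance are a known device \citep{eberle}, although we have not seen this estimate elsewhere.

BF also study trade. \citet{toda} points out that their portfolio and pricing rules go back to \citet{rubinstein}, and argues that their simulations and approximate calculations do not establish a Pareto tail for wealth. We make no claim about that tail.

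\section{A Model of Public Opinion}

We proceed in three steps. This section sets out the model, Section \ref{long} states the theorem and explains its proof, and Section \ref{market} gives a by-product for asset prices.

\subsection{Beliefs and the Signal}

Fix $\lambda,\delta\in(0,1)$ and put $\alpha=\delta/\lambda^2$. Person $i$ assigns probability $P_{i,t}$ to the event that the signal $s_t\in\{0,1\}$ equals $1$. Her belief evolves according to
\begin{equation}\label{agent}
P_{i,t+1}=x_{i,t}\,[(1-\lambda)P_{i,t}+\lambda s_t]+(1-x_{i,t})\,z_{i,t}.
\end{equation}
Here $x_{i,t}=1$ if she survives, which has probability $1-\delta$. Otherwise $x_{i,t}=0$ and a newborn takes her place, with a prior $z_{i,t}$ that is uniform on $[0,1]$. All of these draws are independent.

Given the past, the true probability that $s_t=1$ is the average belief $P_t$, called \emph{public opinion}. The results of BF concern the large population limit, in which
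\begin{equation}\label{opinion}
P_{t+1}=(1-\delta)\,Y_t+\frac{\delta}{2},\qquad Y_t=(1-\lambda)P_t+\lambda s_t,
\end{equation}
and the draws of any one person are independent of the signals.

We use one fact about learning. If $\xi\in\{0,1\}$ has mean $x$, then $Y=(1-\lambda)x+\lambda\xi$ satisfies
\begin{equation}\label{coin}
\E[Y]=x,\qquad \V[Y]=\lambda^2x(1-x),\qquad |Y-x|\le\lambda .
\end{equation}

\subsection{Ergodic Time and Disagreement}

The following notions are those of BF. Let $\pi$ be the invariant law of public opinion, whose existence we prove below, and let $X_t$ be what an observer records at date $t$ or from that date on.

\begin{definition}[Ergodic Time]\label{time}
The distance from equilibrium is the average total variation distance
\[
d(t)=\int \sup_{A}\big|\Pr(X_t\in A\mid P_0=p)-\Pr(X_t\in A\mid P_0\sim\pi)\big|\;\pi(\mathrm{d}p).
\]
The ergodic time $T_{\rm e}(\epsilon)$ is the least $T$ such that $d(t)\le\epsilon$ for all $t\ge T$. The process is $K$-$\epsilon$-quasi-non-ergodic if $T_{\rm e}(\epsilon)>K$.
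\end{definition}

The case of interest has $\epsilon$ small and $K$ at least the expected lifetime $1/\delta$.

\begin{definition}[Disagreement]
Start from any distribution of beliefs with mean $P_0$ and draw person $i$ at random. Her disagreement is $D_{i,t}=P_{i,t}-P_t$. The dispersion of beliefs, $V_t$, is the variance of $P_{i,t}$ conditional on the signals.\footnote{By Eq.\ \eqref{agent}, changing her initial belief changes $P_{i,t}$ by at most $(1-\lambda)^t$. The limiting mean and variance of $D_{i,t}$ are therefore the same for any given person.}
\end{definition}

\section{Characterizing the Long Run}\label{long}

We write $\pi(f)$ for $\int f\,\mathrm{d}\pi$. Throughout, $\lambda\to0$ means that $\alpha$ is held fixed, so that $\delta=\alpha\lambda^2$.

\begin{theorem}\label{main}
The economy has the following properties.
\begin{enumerate}
\item \emph{Ergodicity.} Public opinion has a unique invariant law $\pi$, with mean $1/2$ and variance
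\begin{equation}\label{v}
v=\frac{(1-\delta)^2}{4[\alpha(2-\delta)+(1-\delta)^2]}=\frac{1}{4(2\alpha+1)}+O(\lambda^2).
\end{equation}
For any initial law and any $f$ with Lipschitz constant $L$,
\begin{equation}\label{rate}
|\E f(P_t)-\pi(f)|\le L(1-\delta)^t,
\end{equation}
and the time averages of $f(P_t)$ converge to $\pi(f)$ in mean square.

\item \emph{The beta law.} As $\lambda\to0$, $\pi$ converges weakly to the law with density
\begin{equation}\label{beta}
\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}\,[p(1-p)]^{\alpha-1},\qquad 0<p<1 .
\end{equation}
So does the law of $P_t$, from any initial condition, provided that $\delta t\to\infty$.

\item \emph{Quasi-non-ergodicity.} Let $X_t$ be either the signal $s_t$ or the entire record $(s_t,s_{t+1},\dots)$. For all $t\ge1$,
\begin{equation}\label{mix}
2v(1-\delta)^t\;\le\; d(t)\;\le\;\frac{8\alpha+2}{e^{\delta t/2}-1}.
\end{equation}
Hence, as $\lambda\to0$, $T_{\rm e}(\epsilon)$ is of exact order $1/\delta$ for each $0<\epsilon<1/(4\alpha+2)$. It exceeds any given number of lifetimes if $\epsilon$ is small enough.

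\item \emph{Permanent disagreement.} Along every history, $V_t\ge\delta/12$ for all $t\ge1$. Moreover $\E[D_{i,t}]=0$ and
\begin{align}
\lim_{t\to\infty}\V[D_{i,t}]
&=\frac{\delta}{1-(1-\delta)(1-\lambda)^2}\left(\frac1{12}+\frac{v}{1-\delta}\right)\label{exact}\\
&=\frac{\lambda}{2+(\alpha-1)\lambda}\cdot\frac{\alpha(\alpha+2)}{6(2\alpha+1)}+O(\lambda^3).\label{approx}
\end{align}
\end{enumerate}
\end{theorem}

The proof is in Appendix A. Eqs.\ \eqref{beta} and \eqref{approx} are the formulas of BF. Eqs.\ \eqref{rate}, \eqref{mix} and \eqref{exact} go further, since they hold for all $\lambda$ and $\delta$.

\subsection{What Makes the Proof Short?}

Imagine two economies that start from different opinions and draw their signals from the same random numbers. Their signals differ with a probability equal to the gap between their opinions. The gap is therefore a self-fulfilling process too: it obeys Eq.\ \eqref{opinion} without the term $\delta/2$. Its mean gives part 1, in place of an ergodic theorem for operators. The mean of its square root gives part 3, in place of a diffusion limit, a change of variables and an eigenfunction expansion.

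For part 2, BF formally expand the equation for a density and solve the resulting differential equation. Turning this into a proof requires an approximation theorem, since a process started from a point has no density at any date. Moments avoid the problem. One binomial expansion shows that successive moments have the same limiting ratios as those of the beta law.

For part 4, BF derive a law of motion for $D_{i,t}$, square it and average over the beta law. We hold the signals fixed instead. The population is then a mixture of survivors and newborns, and the variance of a mixture can be written down at once.

\subsection{What If Public Opinion Itself Is Observed?}

Definition \ref{time} can also be applied with $X_t=P_t$, either in discrete time or in the continuous time limit for which BF cite \citet{ants}. The two readings give different answers, so we cover both.

\begin{proposition}\label{hidden}
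Let $X_t=P_t$ and $0<\epsilon<1$.
\begin{enumerate}
\item In discrete time, $d(t)=1$ for all $t$. Public opinion is thus $K$-$\epsilon$-quasi-non-ergodic for every $K$.
\item Given $P_0=p$, the law of $P_{\lfloor\tau/\delta\rfloor}$ has a weak limit $\mu_\tau$ as $\lambda\to0$. Its total variation distance from the beta law is at most $(8\alpha+2)/(e^{\tau/2}-1)$. The ergodic time of this limit is $c/\delta$ periods, where $0<c<\infty$ depends only on $\alpha$ and $\epsilon$.
\end{enumerate}
\end{proposition}

The proof is in Appendix B. The first statement reflects a phenomenon known for autoregressions with binary shocks \citep{andrews}: an infinitely precise reading of the state retains a trace of the initial condition forever. The order $1/\delta$ in total variation is thus correct for the signal and for the continuous time limit, but not for $P_t$ in discrete time.

\section{Prices in a Market Economy}\label{market}

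Eq.\ \eqref{coin} also shortens the derivation of prices in the large economy. Each person receives an endowment $\omega$ per period and has logarithmic utility with discount factor $\beta\in(0,1)$. Put $\gamma=\beta(1-\delta)$. A claim to one unit next period if the signal is $s$ costs $Q(s)$, or $(1-\delta)Q(s)$ if payment also requires the holder to survive. Claims are in zero net supply.

Total wealth $W_i$ is financial wealth plus the present value $H$ of endowments, and newborns own only $H$. We write $\langle\cdot\rangle$ for a population average, $P_i(1)=P_i$ and $P_i(0)=1-P_i$.

\begin{proposition}\label{prices}
In equilibrium, person $i$ consumes $(1-\gamma)W_i$ and, if she survives, her wealth is multiplied by $\beta P_i(s)/Q(s)$. Further,
\[
H=\frac{\omega}{1-\gamma},\qquad Q(s)=\beta q(s),\quad\text{where}\quad q(s)=\frac{\langle P_i(s)W_i\rangle}{H}.
\]
A one-period bond costs $\beta$, and a share that pays one unit whenever the signal is $1$ has present value
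\begin{equation}\label{equity}
\frac{\beta}{2}\left[\frac{2q(1)-1}{1-\gamma}+\frac1{1-\beta}\right].
\end{equation}
\end{proposition}

These are the decision rules and prices of Propositions 1--3 of BF, in the large population limit. The proof is in Appendix C.

\section{Conclusion}

Why does this economy take a lifetime to forget its past, when each person forgets an observation after about $1/\lambda$ periods? Learning from a signal that reflects current opinion leaves the expected gap between two histories unchanged. Only the arrival of newborns reduces it, and they arrive at rate $\delta$. The same newborns bring fresh priors, so the force that makes the economy ergodic also keeps its members from agreeing.

\appendix

\section*{Appendix A: Proof of Theorem \ref{main}}

\subsection*{A.1 Ergodicity}

Run two copies $P_t$ and $\tilde P_t$ of Eq.\ \eqref{opinion} on the same independent uniform variables $U_t$, setting $s_t=\mathbf 1\{U_t\le P_t\}$ and $\tilde s_t=\mathbf 1\{U_t\le\tilde P_t\}$. The copy with the higher opinion never has the lower signal. Hence $\Delta_t=|P_t-\tilde P_t|$ and $\xi_t=|s_t-\tilde s_t|$ satisfy
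\begin{equation}\label{gap}
\Delta_{t+1}=(1-\delta)\,[(1-\lambda)\Delta_t+\lambda\xi_t],\qquad \Pr(\xi_t=1\mid\text{past})=\Delta_t .
\end{equation}
By Eq.\ \eqref{coin}, $\E\Delta_t\le(1-\delta)^t$, so $|\E f(P_t)-\E f(\tilde P_t)|\le L(1-\delta)^t$.

Giving $\tilde P_0$ the law of $P_n$ shows that $\E f(P_t)$ is a Cauchy sequence for every Lipschitz $f$. Since $[0,1]$ is compact, the law of $P_t$ has a weak limit $\pi$. This limit is invariant because $\E[f(P_1)\mid P_0=p]$ is continuous in $p$. Giving $\tilde P_0$ the law $\pi$ now yields Eq.\ \eqref{rate} for every initial law, and with it uniqueness.

For $g=f-\pi(f)$, Eq.\ \eqref{rate} and the Markov property give $|\E[g(P_t)g(P_{t+n})]|\le L^2(1-\delta)^n$. The average of $g(P_t)$ over $T$ dates thus has mean square at most $2L^2/(\delta T)$.

Finally, Eq.\ \eqref{coin} gives
\begin{equation}\label{mean}
\E[P_{t+1}-\tfrac12\mid P_t]=(1-\delta)(P_t-\tfrac12),
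\end{equation}
so $\pi$ has mean $1/2$. It also gives $v=(1-\delta)^2[v+\lambda^2(\frac14-v)]$, which is Eq.\ \eqref{v}.

\subsection*{A.2 The beta law}

The step $\eta=P_{t+1}-P_t=(1-\delta)(Y_t-P_t)+\delta(\frac12-P_t)$ is $O(\lambda)$. By Eq.\ \eqref{coin}, its conditional mean is $\alpha\lambda^2(\frac12-P_t)$ and its conditional second moment is $\lambda^2P_t(1-P_t)+O(\lambda^4)$. Put $m_k(t)=\E[P_t^k]$. Expanding $(P_t+\eta)^k$ gives, for $k\ge1$,
\begin{multline}\label{moments}
m_k(t+1)-m_k(t)\\=\frac{k\lambda^2}{2}\big[(\alpha+k-1)\,m_{k-1}(t)-(2\alpha+k-1)\,m_k(t)\big]+O(\lambda^3),
\end{multline}
where the implied constant depends only on $k$ and $\alpha$. Under $\pi$ the left side is zero, so
\[
m_k=\frac{\alpha+k-1}{2\alpha+k-1}\,m_{k-1}+O(\lambda),\qquad m_0=1 .
\]
Thus $m_k\to\prod_{j=0}^{k-1}\frac{\alpha+j}{2\alpha+j}$, which is the $k$th moment of the density \eqref{beta}. Polynomials are dense in $C[0,1]$, so $\pi$ converges weakly to that law. The claim about $P_t$ follows from Eq.\ \eqref{rate}.

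\subsection*{A.3 Quasi-non-ergodicity}

By Eq.\ \eqref{mean}, $\Pr(s_t=1\mid P_0=p)$ differs from its stationary value $\frac12$ by $(1-\delta)^t|p-\frac12|$. Since $|p-\frac12|\ge2(p-\frac12)^2$, the lower bound in Eq.\ \eqref{mix} follows.

For the upper bound, take $P_0=p$ and $\tilde P_0\sim\pi$, and put
\[
h_t=\E\left[\frac{\Delta_t}{\Delta_t+\lambda}\right].
\]
The function $x/(x+\lambda)$ is increasing and concave, so $h_t$ is nonincreasing by Eq.\ \eqref{gap} and Jensen's inequality.

While the two signals agree, the gap is multiplied by at most $1-\lambda$ each period. Given the past at $t$, the first mismatch from $t$ on therefore occurs at $t+n$ with probability at most $(1-\lambda)^n\Delta_t$. Summing over $n$,
\begin{equation}\label{mismatch}
\Pr(s_j\ne\tilde s_j\text{ for some }j\ge t)\le\E\min(1,\Delta_t/\lambda)\le2h_t .
\end{equation}
The left side bounds the total variation distance in Definition \ref{time}, so it remains to bound $2h_t$.

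For $x$ and $Y$ as in Eq.\ \eqref{coin}, with $x>0$, we have the identity
\[
\sqrt Y=\sqrt x+\frac{Y-x}{2\sqrt x}-\frac{(Y-x)^2}{2\sqrt x\,(\sqrt Y+\sqrt x)^2}.
\]
The last denominator is at most $8(x+\lambda)$, because $x\le1$ and $Y\le x+\lambda$. Hence
\[
\E\sqrt Y\le\sqrt x-\frac{\lambda^2x(1-x)}{8(x+\lambda)}\le\sqrt x-\frac{\lambda^2}{8}\left(\frac{x}{x+\lambda}-x\right),
\]
which also holds at $x=0$. Apply this to Eq.\ \eqref{gap}. With $r=\sqrt{1-\delta}$ and $\E\Delta_j\le r^{2j}$, we get
\[
r^{-(j+1)}\,\E\sqrt{\Delta_{j+1}}\le r^{-j}\,\E\sqrt{\Delta_j}-\frac{\lambda^2}{8}\,(r^{-j}h_j-r^j).
\]
Summing over $j$, and using $\Delta_0\le1$ and $1-r\ge\delta/2$,
\[
\sum_{j=0}^tr^{-j}h_j\le\frac8{\lambda^2}+\frac1{1-r}\le\frac{8\alpha+2}{\delta}.
\]
Since $h_j\ge h_t$ and $r^{-j}\ge e^{\delta j/2}$, the left side is at least $h_t\int_0^te^{\delta u/2}\,\mathrm{d}u$. For every $p$, therefore,
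\begin{equation}\label{h}
2h_t\le\frac{8\alpha+2}{e^{\delta t/2}-1}.
\end{equation}
This proves Eq.\ \eqref{mix}. Solving its two inequalities for $t$ gives
\[
\frac{\log(2v/\epsilon)}{-\log(1-\delta)}\le T_{\rm e}(\epsilon)\le1+\frac2\delta\log\left(1+\frac{8\alpha+2}{\epsilon}\right),
\]
and the remaining claims follow because $2v\to1/(4\alpha+2)$.

\subsection*{A.4 Permanent disagreement}

Condition on the signals, and suppose that $P_{i,t}$ has mean $P_t$, as it does at $t=0$. By Eq.\ \eqref{agent}, the law of $P_{i,t+1}$ is a mixture. Survivors have weight $1-\delta$, mean $Y_t$ and variance $(1-\lambda)^2V_t$. Newborns have weight $\delta$, mean $\frac12$ and variance $\frac1{12}$. The mixture has mean $P_{t+1}$, so by induction $\E[D_{i,t}]=0$ and $\V[D_{i,t}]=\E[V_t]$ for all $t$.

Put $\rho=(1-\delta)(1-\lambda)^2$. Adding the variances within and between the two groups,
\[
V_{t+1}=\rho V_t+\frac{\delta}{12}+\delta(1-\delta)(Y_t-\tfrac12)^2\;\ge\;\frac\delta{12}.
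\]
The last term of the sum equals $\delta(P_{t+1}-\frac12)^2/(1-\delta)$, and its expectation tends to $\delta v/(1-\delta)$ by part 1. Since $\rho<1$, Eq.\ \eqref{exact} follows. Eq.\ \eqref{approx} then comes from $\delta=\alpha\lambda^2$ and
\[
1-\rho=\lambda\,[2+(\alpha-1)\lambda+O(\lambda^2)],\qquad
\frac1{12}+\frac v{1-\delta}=\frac{\alpha+2}{6(2\alpha+1)}+O(\lambda^2).
\]
This completes the proof of Theorem \ref{main}. \hfill$\square$

\section*{Appendix B: Proof of Proposition \ref{hidden}}

\emph{Discrete time.} Given $P_0$, the variable $P_t$ takes at most $2^t$ values, so it suffices to show that $\pi$ has no atoms. Otherwise, let $y$ be an atom of largest mass $M$. Eq.\ \eqref{opinion} leads to $y$ from a single real number $p_1$ if the signal is $1$, and from a single $p_0>p_1$ if it is $0$. By invariance,
\[
M=p_1\,\pi\{p_1\}+(1-p_0)\,\pi\{p_0\}.
\]
Since $\pi$ is carried by $[\delta/2,1-\delta/2]$, we may drop any term whose point lies outside $(0,1)$. The remaining coefficients sum to less than one, because $p_1<p_0$. This gives $M<M$, a contradiction.

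\emph{Continuous time.} For the first $k$ moments, Eq.\ \eqref{moments} is Euler's scheme, with step $\delta$ and error $o(\delta)$ per step, for the triangular linear system
\[
\frac{\mathrm{d}m_k}{\mathrm{d}\tau}=\frac{k}{2\alpha}\big[(\alpha+k-1)m_{k-1}-(2\alpha+k-1)m_k\big],\qquad m_k(0)=p^k .
\]
All moments of $P_{\lfloor\tau/\delta\rfloor}$ therefore converge, and so does its law. The system is the Fokker-Planck equation of BF tested against powers, so $\mu_\tau$ is their continuous time limit.

Let $f:[0,1]\to[0,1]$ be Lipschitz. Once $1/\lambda$ exceeds its Lipschitz constant,
\[
|\E f(P_t)-\pi(f)|\le\E\min(1,\Delta_t/\lambda)\le2h_t .
\]
Take $t=\lfloor\tau/\delta\rfloor$ and let $\lambda\to0$. By Eq.\ \eqref{h} and part 2 of the theorem, the integrals of $f$ under $\mu_\tau$ and under the beta law differ by at most $(8\alpha+2)/(e^{\tau/2}-1)$. Such functions approximate every indicator in $L^1$ of the sum of the two laws, so the bound holds in total variation.

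The distance thus tends to $0$ as $\tau\to\infty$, uniformly in $p$. It tends to $1$ as $\tau\to0$, because $\mu_\tau$ then converges weakly to a point mass and the beta law has no atoms. Both limits survive averaging over $p$ under the beta law. The ergodic time in units of $\tau=\delta t$ is therefore positive and finite, and it depends only on $\alpha$ and $\epsilon$. \hfill$\square$

\section*{Appendix C: Proof of Proposition \ref{prices}}

For a string $\sigma$ of $n=n(\sigma)\ge0$ future signals, let $\Pi_i(\sigma)$ be the product of person $i$'s successive forecasts and $Q(\sigma)$ the product of the one-period prices. She maximizes $\sum_\sigma\gamma^n\Pi_i(\sigma)\log c_\sigma$ subject to $\sum_\sigma(1-\delta)^nQ(\sigma)c_\sigma\le W_i$. The plan
\[
c^*_\sigma=(1-\gamma)\,W_i\,\frac{\beta^n\Pi_i(\sigma)}{Q(\sigma)}
\]
exhausts her budget, and summing $\log(c_\sigma/c^*_\sigma)\le c_\sigma/c^*_\sigma-1$ with weights $\gamma^n\Pi_i(\sigma)$ shows that it is the unique optimum. So she consumes the fraction $1-\gamma$ of her wealth at every date, and her wealth grows by the factor $\beta P_i(s)/Q(s)$.

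Zero net supply gives $\langle W_i\rangle=H$, and the goods market gives $(1-\gamma)H=\omega$. Averaging next period's wealth over survivors and newborns,
\[
H=(1-\delta)\,\frac{\beta\langle P_i(s)W_i\rangle}{Q(s)}+\delta H .
\]
Hence $Q(s)=\beta q(s)$, and a bond costs $Q(0)+Q(1)=\beta$.

Let $q'_s$ be next period's value of $q(1)$ after signal $s$. A survivor's wealth is then $W_iP_i(s)/q(s)$, so Eq.\ \eqref{coin} gives
\begin{align*}
\sum_sq(s)\,q'_s&=\frac{1-\delta}{H}\Big\langle W_i\sum_sP_i(s)\,[(1-\lambda)P_i+\lambda s]\Big\rangle+\frac\delta2\\
&=(1-\delta)\,q(1)+\frac\delta2 .
\end{align*}
This is Eq.\ \eqref{mean} under the probabilities implied by prices. The dividend paid $n+1$ periods ahead is therefore worth $\beta^{n+1}[\frac12+(1-\delta)^n(q(1)-\frac12)]$, and summing over $n\ge0$ gives Eq.\ \eqref{equity}. \hfill$\square$

\end{document}
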